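\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sHML}{\textup{\textsc{sHML}}}
\newcommand{\sHMLnf}{\ensuremath{\textup{\textsc{sHML}}_{\mathbf{nf}}}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\mx}[1]{\mathsf{max}\,#1.}
\newcommand{\rec}[1]{\mathsf{rec}\,#1.}
\newcommand{\after}{\mathit{after}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\vdef}{v_{\mathrm{def}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
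\newcommand{\syn}[1]{\llparenthesis\, #1\,\rrparenthesis}
\newcommand{\hd}[1]{#1^{\downarrow}}
\newcommand{\tra}[1]{\xrightarrow{#1}}
\newcommand{\wtra}[1]{\xRightarrow{#1}}
\newcommand{\into}{\mathbin{\blacktriangleright}}
\newcommand{\rn}[1]{\textup{\textsc{#1}}}
\newcommand{\rul}[3]{\rn{#1}\ \dfrac{#2}{#3}}

\title{A Short Proof of Bidirectional Enforceability\\
for First-Order Safety Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidirectional runtime enforcement keeps a system within its specification by
letting a monitor intervene on both its inputs and its outputs. Aceto, Cassar,
Francalanza and Ing\'olfsd\'ottir showed that every normal-form formula of the
first-order safety logic \sHML\ is enforced, soundly and with eventual
transparency, by an action disabling monitor. We give a short, self-contained
proof of their theorem for the same monitors. The proof describes the monitored
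system exactly by two transition rules, and reads both correctness requirements
off these rules.
\end{abstract}

\section{Introduction}

\emph{Runtime enforcement}~\cite{Sch00,LBW05} places a \emph{monitor} between a
system and its environment, and lets it edit their interaction so that a
specification is respected. In \emph{bidirectional} enforcement the two
directions call for different edits. An offending output has already been
produced and must be withheld. An offending input can be refused, but the
system may then wait for it forever unless the monitor supplies a substitute.

Aceto, Cassar, Francalanza and Ing\'olfsd\'ottir~\cite{ACFI21a,ACFI23a} gave an
operational model of such monitors. Their main
result~\cite[Theorem~5.5]{ACFI23a} concerns \sHMLnf, the normal-form safety
fragment of Hennessy--Milner logic with recursion and data. From each formula
they synthesise a monitor with two guarantees. It is \emph{sound}: if the
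formula is satisfiable, every monitored system satisfies it. It is also
\emph{eventually transparent}: as soon as the system satisfies what remains of
the formula, the monitor has no further effect, up to strong bisimilarity.

Their proof~\cite[Section~5.1]{ACFI23a} returns to the syntax of the monitor
and to the eight instrumentation rules for each property in turn. It analyses
the shape of the formula four times: once for soundness, once to identify the
monitor reached after a trace, and once for each direction of a bisimulation.

This paper computes the transitions of the monitored system once, before any
question of satisfaction arises. The outcome is simple. A move of the system
that does not reduce the current formula to falsehood is passed on, and the
monitor becomes that of the remaining formula. Any other move is hidden or
blocked, and the formula stays the same up to unfolding. The contributions are:
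\begin{enumerate}
\item[$(i)$] An exact description of the monitored system by two rules
  (Lemma~\ref{lem:rules}). Its proof is the only place where monitor syntax or
  instrumentation is examined.
\item[$(ii)$] A proof of the enforceability theorem (Theorem~\ref{thm:enf}) in
  which one invariant of these rules serves both soundness and eventual
  transparency. The only result it imports is the unfolding law for greatest
  fixpoints.
\end{enumerate}
Everything up to the statement of Theorem~\ref{thm:enf} recalls the setting
of~\cite{ACFI23a}. The whole proof is in Section~\ref{sec:proofs}, and the
earlier ideas on which it draws are discussed in Section~\ref{sec:conc}.

\section{Preliminaries}

\emph{The Model.}
A visible action $\alpha$ is an input $a?v$ or an output $a!v$, where $a$ is a
port and $v$ a value. We let $\mu$ range over the visible actions and the
silent action $\tau$. Systems $s,r\in\Sys$ are states of a labelled transition
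system (LTS) with transitions $s\tra{\mu}r$; no finiteness is assumed. We write
$s\wtra{\alpha}r$ for $s\,(\tra{\tau})^{*}\tra{\alpha}r$. For a finite sequence
$t$ of visible actions, $\wtra{t}$ is the composition of the corresponding
relations, and $\wtra{\varepsilon}$ is $(\tra{\tau})^{*}$. We call $t$ a
\emph{trace of} $s$ if $s\wtra{t}r$ for some $r$. Strong bisimilarity is
written $\sim$.

\medskip\noindent
\emph{The Logic.}
A \emph{guard} $g=(p,c)$ consists of a pattern $p$, either $(x)?(y)$ or
$(x)!(y)$, and a Boolean condition $c$ on data variables. Every closed
condition is true or false. The condition of an input guard may not mention the
payload variable $y$. An action \emph{matches $g$ with $\sigma$} if it has the
direction of $p$, the substitution $\sigma$ sends $x$ and $y$ to its port and
value, and $c\sigma$ is true. The formulas of \sHML\ are
\[
\varphi,\psi ::= \tru \mid \fls \mid \textstyle\bigwedge_{i\in I}\varphi_i
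  \mid [g]\varphi \mid \mx{X}\varphi \mid X \qquad (I\text{ finite}).
\]
In $[p,c]\varphi$ the pattern binds its variables in $c$ and $\varphi$. Terms
are taken up to renaming of bound variables. Fixpoints are \emph{guarded}: in
$\mx{X}\varphi$, each occurrence of $X$ lies under a modality of $\varphi$.
Given a valuation $\rho$ of the logical variables by sets of states, a formula
without free data variables denotes a set of states:
\begin{gather*}
\sem{\tru,\rho}=\Sys,\qquad \sem{\fls,\rho}=\emptyset,\qquad
\sem{X,\rho}=\rho(X),\qquad
\sem{\textstyle\bigwedge_i\varphi_i,\rho}
  =\textstyle\bigcap_i\sem{\varphi_i,\rho},\\
\sem{[g]\varphi,\rho}=\{s\mid r\in\sem{\varphi\sigma,\rho}
  \text{ whenever } s\wtra{\alpha}r
  \text{ and $\alpha$ matches $g$ with $\sigma$}\},\\
\sem{\mx{X}\varphi,\rho}
  =\textstyle\bigcup\{S\mid S\subseteq\sem{\varphi,\rho[X\mapsto S]}\}.
\end{gather*}
For closed formulas we omit $\rho$ and write $s\models\varphi$ for
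$s\in\sem{\varphi}$. Substituting a closed formula $\psi$ for $X$ has the same
effect as setting $\rho(X)=\sem{\psi}$, so Tarski's fixpoint
theorem~\cite{Tar55} gives the usual \emph{unfolding law}
\begin{equation}\label{eq:unfold}
\sem{\mx{X}\varphi}=\sem{\varphi\{\mx{X}\varphi/X\}}.
\end{equation}

\begin{definition}\label{def:after}
The obligation left by a closed formula after an action is given by
\begin{gather*}
\after(\varphi,\tau)=\varphi,\qquad
\after(\tru,\alpha)=\tru,\qquad \after(\fls,\alpha)=\fls,\\
\after(\textstyle\bigwedge_i\varphi_i,\alpha)
  =\textstyle\bigwedge_i\after(\varphi_i,\alpha),\qquad
\after(\mx{X}\varphi,\alpha)=\after(\varphi\{\mx{X}\varphi/X\},\alpha),\\
\after([g]\varphi,\alpha)=
  \begin{cases}
  \varphi\sigma & \text{if $\alpha$ matches $g$ with $\sigma$,}\\
  \tru & \text{if $\alpha$ does not match $g$.}
  \end{cases}
\end{gather*}
For traces, $\after(\varphi,\varepsilon)=\varphi$ and
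$\after(\varphi,\alpha t)=\after(\after(\varphi,\alpha),t)$.
\end{definition}

\section{The Bidirectional Enforcement Model}

Monitors are the finite terms of Figure~\ref{fig:model}. In a prefix
$(p,c,\pi)$, the component $p$ is a pattern or the symbol $\bullet$, and $\pi$
is $\bullet$ or an action that may contain variables. At most one of the two is
$\bullet$, and if neither is, they have the same direction. Monitor transitions
carry labels $\gamma\into\gamma'$, where each side is a visible action or
$\bullet$. The pair $(\bullet,c)$ is matched by $\bullet$ alone, with the empty
substitution, provided that $c$ is true.

\begin{figure}[t]
\textbf{Syntax}
\[
m,n ::= (p,c,\pi).m \mid \textstyle\sum_{i\in I}m_i \mid \rec{X}m \mid X
\qquad (I\text{ finite})
\]
\textbf{Dynamics}
\begin{gather*}
\rul{eSel}{m_j\tra{\gamma\into\gamma'}n\quad j\in I}
          {\sum_{i\in I}m_i\tra{\gamma\into\gamma'}n}
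\qquad
\rul{eRec}{m\{\rec{X}m/X\}\tra{\gamma\into\gamma'}n}
          {\rec{X}m\tra{\gamma\into\gamma'}n}
\\[1ex]
\rul{eTrn}{\text{$\gamma$ matches $(p,c)$ with $\sigma$}}
          {(p,c,\pi).m\tra{\gamma\into\pi\sigma}m\sigma}
\end{gather*}
\textbf{Instrumentation}
\begin{gather*}
\rul{biTrnO}{s\tra{b!w}s'\quad m\tra{b!w\into a!v}n}{m[s]\tra{a!v}n[s']}
\qquad
\rul{biTrnI}{m\tra{a?v\into b?w}n\quad s\tra{b?w}s'}{m[s]\tra{a?v}n[s']}
\\[1ex]
\rul{biDisO}{s\tra{a!v}s'\quad m\tra{a!v\into\bullet}n}{m[s]\tra{\tau}n[s']}
\qquad
\rul{biDisI}{m\tra{\bullet\into a?v}n\quad s\tra{a?v}s'}{m[s]\tra{\tau}n[s']}
\\[1ex]
\rul{biEnO}{m\tra{\bullet\into a!v}n}{m[s]\tra{a!v}n[s]}
\qquad
\rul{biEnI}{m\tra{a?v\into\bullet}n}{m[s]\tra{a?v}n[s]}
\qquad
\rul{biAsy}{s\tra{\tau}s'}{m[s]\tra{\tau}m[s']}
\\[1ex]
\rul{biDef}{s\tra{a!v}s'\quad
   \text{$m$ has no transition labelled $a!v\into\gamma$ or
   $\bullet\into b!w$, for any $\gamma,b,w$}}
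   {m[s]\tra{a!v}\id[s']}
\end{gather*}
\caption{The monitors and instrumentation of~\cite{ACFI23a}.}
\label{fig:model}
\end{figure}

We abbreviate the \emph{identity prefixes} $((x)?(y),c,x?y)$ and
$((x)!(y),c,x!y)$ by dropping their last component. The identity monitor is
\[
\id=\rec{Y}\bigl(((x)?(y),\mathsf{true}).Y+((x)!(y),\mathsf{true}).Y\bigr).
\]
Its transitions are exactly $\id\tra{\alpha\into\alpha}\id$, for all $\alpha$.
The instrumentation rules make the \emph{monitored systems} $m[s]$ into an LTS,
so formulas can be interpreted over them too. A monitor is \emph{action
disabling} if each of its prefixes is an identity, suppresses an output, or
inserts an input.

\section{Enforcement}

\begin{definition}[Adequate Enforcement~\cite{ACFI23a}]\label{def:enf}
For a closed formula $\varphi$, a monitor $m$ is
\begin{enumerate}
\item \emph{sound} if $\sem{\varphi}\neq\emptyset$ implies
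  $m[s]\models\varphi$ for every system $s$;
\item \emph{eventually transparent} if $m'[s']\sim s'$ for all $s,t,m',s'$ such
  that $m[s]\wtra{t}m'[s']$ and $s'\models\after(\varphi,t)$.
\end{enumerate}
It \emph{adequately enforces} $\varphi$ if it has both properties. A logic is
\emph{enforceable} if each of its closed formulas is adequately enforced by
some monitor.
\end{definition}

The second property contains ordinary \emph{transparency}, which asks that
$m[s]\sim s$ whenever $s\models\varphi$. It also constrains the monitor on
systems that misbehave at first and later recover.

\section{Synthesis of Action Disabling Monitors}

\begin{definition}[Normal Form~\cite{ACFI23a}]\label{def:nf}
The fragment \sHMLnf\ consists of the \sHML\ formulas generated by
\[
\varphi ::= \tru\mid\fls\mid\textstyle\bigwedge_{i\in I}[g_i]\varphi_i
  \mid X\mid\mx{X}\varphi \qquad (I\text{ finite and non-empty})
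\]
in which the guards of each conjunction are \emph{disjoint}, meaning that no
action matches two of them, and in which $X$ occurs free in the body of each
$\mx{X}\varphi$. We write $\NF$ for the set of closed formulas of \sHMLnf.
\end{definition}

A guard may mention data bound further out. We require disjointness only for
those values of the outer variables that satisfy the conditions of the
enclosing modalities. This is weaker than requiring it for all values, and it
admits the running example of~\cite{ACFI23a}.

\begin{definition}[Synthesis~{\cite[Definition~5.3]{ACFI23a}}]\label{def:syn}
Fix a finite set $\Pi$ of ports and a default value $\vdef$. Put
\begin{gather*}
\syn{X}=X,\qquad \syn{\tru}=\syn{\fls}=\id,\qquad
\syn{\mx{X}\varphi}=\rec{X}\syn{\varphi},\\
\syn{\textstyle\bigwedge_{i\in I}[p_i,c_i]\varphi_i}
  =\rec{Y}\bigl(\textstyle\sum_{i\in I}m_i+((x)?(y),d).\id\bigr).
\end{gather*}
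In the last clause $Y$ is fresh, all the $p_i$ are renamed to bind $x$ and $y$,
and
\[
m_i=\begin{cases}
(p_i,c_i).\syn{\varphi_i} & \text{if }\varphi_i\neq\fls,\\
(p_i,c_i,\bullet).Y
  & \text{if $\varphi_i=\fls$ and $p_i$ is an output pattern,}\\
\sum_{a\in\Pi}(\bullet,c_i\{a/x\},a?\vdef).Y
  & \text{if $\varphi_i=\fls$ and $p_i$ is an input pattern.}
\end{cases}
\]
The condition $d$ is the conjunction of the $\neg c_i$ over the input patterns
$p_i$, and is $\mathsf{true}$ if there are none.
\end{definition}

\begin{theorem}[Enforceability~{\cite[Theorem~5.5]{ACFI23a}}]\label{thm:enf}
The logic \sHMLnf\ is enforceable in the model of Figure~\ref{fig:model}. More
precisely, for every $\varphi\in\NF$ and every choice of $\Pi$ and $\vdef$, the
monitor $\syn{\varphi}$ is action disabling and adequately enforces $\varphi$.
\end{theorem}
\begin{proof}
Definition~\ref{def:syn} uses only identities, output suppressions and input
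insertions. The two requirements of Definition~\ref{def:enf} are
Propositions~\ref{prop:sound} and~\ref{prop:evt} below.
\end{proof}

\subsection{The Enforceability Proof}\label{sec:proofs}

We first view $\NF$ as a deterministic automaton. The \emph{head form}
$\hd{\varphi}$ of $\varphi\in\NF$ is obtained by unfolding its leading
fixpoints, if it has any. The body of the innermost leading fixpoint is a
conjunction: it is not a variable, by guardedness, and it is not a constant,
since it has a free variable. Hence each unfolding removes one leading
fixpoint, and $\hd{\varphi}$ is a conjunction unless $\varphi$ is itself $\tru$
or $\fls$.

Define the \emph{residual} $\varphi\cdot\mu$ by $\varphi\cdot\tau=\varphi$,
$\tru\cdot\alpha=\tru$, $\fls\cdot\alpha=\fls$ and, when
$\hd{\varphi}=\bigwedge_i[g_i]\varphi_i$,
\[
\varphi\cdot\alpha=\begin{cases}
\varphi_i\sigma & \text{if $\alpha$ matches $g_i$ with $\sigma$,}\\
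\tru & \text{if $\alpha$ matches no $g_i$.}
\end{cases}
\]
Disjointness makes this unambiguous. Both $\hd{\varphi}$ and $\varphi\cdot\mu$
lie in $\NF$, because the conditions of Definition~\ref{def:nf} are preserved
by unfolding and by passing to the continuation of a matched guard. We extend
the notation to traces by iteration.

The formula $\after(\varphi,\alpha)$ differs from $\varphi\cdot\alpha$ only by
conjuncts $\tru$, which come from unmatched guards and remain $\tru$ under
further actions. Induction on $t$ and the unfolding law~\eqref{eq:unfold}
therefore give
\begin{equation}\label{eq:after}
\sem{\after(\varphi,t)}=\sem{\varphi\cdot t}=\sem{\hd{(\varphi\cdot t)}}.
\end{equation}

The central lemma says that a monitored system is the product of the system
with this automaton, in which moves into $\fls$ are hidden or removed. Let $H$
consist of all outputs together with the inputs $a?\vdef$ for $a\in\Pi$.

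\begin{lemma}[Two Rules]\label{lem:rules}
For $\varphi\in\NF\setminus\{\fls\}$ and any system $s$, the transitions of
$\syn{\varphi}[s]$ are exactly those given by
\[
\rul{Pass}{s\tra{\mu}s'\quad\varphi\cdot\mu\neq\fls}
          {\syn{\varphi}[s]\tra{\mu}\syn{\varphi\cdot\mu}[s']}
\qquad\quad
\rul{Hide}{s\tra{\alpha}s'\quad\varphi\cdot\alpha=\fls\quad\alpha\in H}
          {\syn{\varphi}[s]\tra{\tau}\syn{\hd{\varphi}}[s']}.
\]
\end{lemma}
\begin{proof}
For $\varphi=\tru$ the monitor is $\id$, and the transitions of $\id[s]$ are
exactly $\id[s]\tra{\mu}\id[s']$ for $s\tra{\mu}s'$, as claimed. So let
$\hd{\varphi}=\bigwedge_i[g_i]\varphi_i$.

The synthesis is compositional, except that it tests whether a continuation is
$\fls$. This test is unaffected by substituting data, or by substituting a
closed formula $\chi\neq\fls$ for a variable. Hence, by induction on $\psi$,
\[
\syn{\psi\sigma}=\syn{\psi}\sigma
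\qquad\text{and}\qquad
\syn{\psi\{\chi/X\}}=\syn{\psi}\{\syn{\chi}/X\}.
\]
By the second identity and \rn{eRec}, the monitors $\syn{\varphi}$ and
$\syn{\hd{\varphi}}$ have the same transitions, with the same targets. These
are the transitions of the summands in Definition~\ref{def:syn}, with
$\syn{\hd{\varphi}}$ in place of $Y$.

No summand inserts an output or suppresses an input, so \rn{biEnO} and
\rn{biEnI} never apply. Rule \rn{biAsy} is \rn{Pass} for $\mu=\tau$. Each of the
other rules consumes a visible move $s\tra{\alpha}s'$, and what it yields
depends only on the monitor transitions whose label mentions $\alpha$. The
summand $m_i$ can have such a transition only if $\alpha$ matches $g_i$. (For
insertions, $c_i\{a/x\}$ is true exactly when $a?\vdef$ matches $g_i$, since $y$
does not occur in $c_i$.) The last summand has one exactly when $\alpha$ is an
input matching no guard. By disjointness, exactly one row of the following
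table applies to $\alpha$, and it lists all these transitions.
\begin{center}
\small
\begin{tabular}{@{}llllll@{}}
\toprule
$\alpha$ matches & $\alpha$ is & $\varphi\cdot\alpha$
  & monitor transition & rule & outcome\\
\midrule
$g_i$ with $\sigma$, $\varphi_i\neq\fls$ & any action & $\varphi_i\sigma$
  & $\alpha\into\alpha$, to $\syn{\varphi_i\sigma}$
  & \rn{biTrnI/O} & \rn{Pass}\\
no guard & an input & $\tru$
  & $\alpha\into\alpha$, to $\id$ & \rn{biTrnI} & \rn{Pass}\\
no guard & an output & $\tru$
  & none & \rn{biDef} & \rn{Pass}\\
$g_i$, $\varphi_i=\fls$ & an output & $\fls$
  & $\alpha\into\bullet$, to $\syn{\hd{\varphi}}$ & \rn{biDisO} & \rn{Hide}\\
$g_i$, $\varphi_i=\fls$ & an input in $H$ & $\fls$
  & $\bullet\into\alpha$, to $\syn{\hd{\varphi}}$ & \rn{biDisI} & \rn{Hide}\\
$g_i$, $\varphi_i=\fls$ & an input not in $H$ & $\fls$
  & none & none & blocked\\
\bottomrule
\end{tabular}
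\end{center}
Since $\id=\syn{\tru}$, the first three rows give precisely the visible
instances of \rn{Pass}. The next two give precisely the instances of \rn{Hide}.
\end{proof}

\begin{example}
The following formula describes an echo service.
\begin{align*}
\varphi=\mx{X}[(x)?(y),\mathsf{true}]\bigl(\,
  &[(x')?(y'),\,x'=x]\fls\\
  {}\wedge{}&[(x')!(y'),\,x'=x\wedge y'\neq y]\fls\\
  {}\wedge{}&[(x')!(y'),\,x'=x\wedge y'=y]X\,\bigr)
\end{align*}
For $\psi=\varphi\cdot(a?1)$ we have $\psi\cdot(a?v)=\psi\cdot(a!2)=\fls$ and
$\psi\cdot(a!1)=\varphi$. Consider the value-passing process
$s=a?z.\,a?z'.\,a!2.\,a!z.\,\mathsf{nil}$. If $a\in\Pi$, then \rn{Pass},
\rn{Hide}, \rn{Hide} and \rn{Pass} give
\[
\syn{\varphi}[s]\tra{a?1}\;\tra{\tau}\;\tra{\tau}
\syn{\psi}[a!1.\mathsf{nil}]\tra{a!1}\syn{\varphi}[\mathsf{nil}].
\]
If $a\notin\Pi$, this run is blocked after its first step.
\end{example}

From here on, \rn{Pass} and \rn{Hide} replace Figure~\ref{fig:model} and
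Definition~\ref{def:syn}. They yield the following invariant.

\begin{corollary}\label{cor:inv}
If $\varphi\in\NF\setminus\{\fls\}$ and $\syn{\varphi}[s]\wtra{t}m'[s']$, then
$\varphi\cdot t\neq\fls$ and $m'=\syn{\psi}$, where $\psi$ is $\varphi\cdot t$
or its head form.
\end{corollary}
\begin{proof}
We use induction on the length of an arbitrary run whose visible actions
spell~$t$. For the empty run take $\psi=\varphi$. For a further step,
Lemma~\ref{lem:rules} applies because $\psi\neq\fls$. A silent step leaves $t$
unchanged and replaces $\psi$ by $\psi$ or $\hd{\psi}$. A step labelled
$\alpha$ is an instance of \rn{Pass}, so it replaces $\psi$ by
$\psi\cdot\alpha=\varphi\cdot(t\alpha)$, which is not $\fls$.
\end{proof}

For soundness we need the fact that a state can violate a formula only by
having a trace that reduces it to $\fls$. In any LTS, and for $\varphi\in\NF$,
put
\[
\Safe(\varphi)=\{s\mid\varphi\cdot t\neq\fls\text{ for every trace $t$ of $s$}\}.
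\]
This set depends only on $\hd{\varphi}$, since $\hd{\varphi}$ determines every
$\varphi\cdot\alpha$ and also whether $\varphi=\fls$.

\begin{lemma}\label{lem:safe}
$\Safe(\varphi)\subseteq\sem{\varphi}$ for every $\varphi\in\NF$.
\end{lemma}
\begin{proof}
Let $\psi$ be generated by the grammar of Definition~\ref{def:nf} and have no
free data variables. Let $\theta$ map logical variables to $\NF$, with
$\psi\theta\in\NF$, and put $\rho_\theta(X)=\Safe(\theta(X))$. We show
\[
\Safe(\psi\theta)\subseteq\sem{\psi,\rho_\theta}
\]
for all such $\psi$ and $\theta$; the lemma is the case $\psi=\varphi$. We use
induction on the number of logical constructors in $\psi$, which data
substitution does not change. The cases $\tru$ and $X$ are immediate, and
$\Safe(\fls)=\emptyset$ because every state has the empty trace.

\emph{Case $\psi=\bigwedge_i[g_i]\psi_i$.}
Let $s\in\Safe(\psi\theta)$ and $s\wtra{\alpha}r$, where $\alpha$ matches $g_i$
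with $\sigma$. For every trace $t$ of $r$, the sequence $\alpha t$ is a trace
of $s$. Thus, using the induction hypothesis,
\[
r\in\Safe((\psi\theta)\cdot\alpha)=\Safe((\psi_i\sigma)\theta)
 \subseteq\sem{\psi_i\sigma,\rho_\theta}.
\]
Hence $s\in\sem{\psi,\rho_\theta}$.

\emph{Case $\psi=\mx{X}\chi$.}
Put $S=\Safe(\psi\theta)$ and $\theta'=\theta[X\mapsto\psi\theta]$. The formula
$\chi\theta'$ is the unfolding of $\psi\theta$, so it lies in $\NF$ and has the
same head form. By the induction hypothesis,
\[
S=\Safe(\chi\theta')\subseteq\sem{\chi,\rho_{\theta'}}
 =\sem{\chi,\rho_\theta[X\mapsto S]}.
\]
So $S$ is one of the sets whose union is $\sem{\psi,\rho_\theta}$.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
If $\varphi\in\NF$ and $\sem{\varphi}\neq\emptyset$, then
$\syn{\varphi}[s]\models\varphi$ for every system $s$.
\end{proposition}
\begin{proof}
We have $\varphi\neq\fls$, so $\syn{\varphi}[s]\in\Safe(\varphi)$ by
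Corollary~\ref{cor:inv}. Apply Lemma~\ref{lem:safe} in the LTS of monitored
systems.
\end{proof}

\begin{proposition}[Transparency]\label{prop:transp}
If $\varphi\in\NF$ and $s\models\varphi$, then $\syn{\varphi}[s]\sim s$.
\end{proposition}
\begin{proof}
Let $s\models\varphi$, so that $\varphi\neq\fls$. We claim that $s\tra{\mu}s'$
implies $s'\models\varphi\cdot\mu$. This is trivial for $\varphi=\tru$.
Otherwise $\varphi$ is equivalent, by~\eqref{eq:unfold}, to the conjunction of
modalities $\hd{\varphi}$. For visible $\mu$ the claim follows from the
semantics of these modalities. For $\mu=\tau$ it holds because
$s'\wtra{\alpha}r$ implies $s\wtra{\alpha}r$.

In particular, $\varphi\cdot\mu\neq\fls$ for every move of $s$. So \rn{Pass}
applies to all of these moves and \rn{Hide} to none. By Lemma~\ref{lem:rules},
the transitions of $\syn{\varphi}[s]$ are then exactly
$\syn{\varphi}[s]\tra{\mu}\syn{\varphi\cdot\mu}[s']$ for $s\tra{\mu}s'$.
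Together with the claim, this says that
$\{(\syn{\varphi}[s],s)\mid\varphi\in\NF,\ s\models\varphi\}$ is a strong
bisimulation.
\end{proof}

\begin{proposition}[Eventual Transparency]\label{prop:evt}
If $\varphi\in\NF$, $\syn{\varphi}[s]\wtra{t}m'[s']$ and
$s'\models\after(\varphi,t)$, then $m'[s']\sim s'$.
\end{proposition}
\begin{proof}
Since $\after(\fls,t)=\fls$, we have $\varphi\neq\fls$. By
Corollary~\ref{cor:inv} and~\eqref{eq:after}, $m'=\syn{\psi}$ for some
$\psi\in\NF$ with $s'\models\psi$. Apply Proposition~\ref{prop:transp}.
\end{proof}

\section{Conclusions and Related Work}\label{sec:conc}

The enforceability theorem rests on two independent facts:
\begin{enumerate}
\item a synthesised monitor follows the residuals of its formula, and lets
  through exactly the actions whose residual is not $\fls$
  (Lemma~\ref{lem:rules});
\item satisfaction passes to residuals (proof of
  Proposition~\ref{prop:transp}), and holds whenever no trace leads to $\fls$
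  (Lemma~\ref{lem:safe}).
\end{enumerate}
The difference between inputs and outputs survives only in the set $H$, whose
contents play no part in the proofs after Lemma~\ref{lem:rules}. This explains
why correctness holds for every finite $\Pi$, including the empty set, whichever
ports the system uses.

\paragraph{Future work.}
The choice of $\Pi$ does affect how far a faulty system can progress. That is
the subject of the separate optimality result in~\cite[Section~6]{ACFI23a},
which is not treated here. Since Lemma~\ref{lem:rules} also accounts for every
silent step, it may be a convenient starting point for such quantitative
questions.

\paragraph{Related work.}
The model, the function $\after$, the correctness criteria, the synthesis and
Theorem~\ref{thm:enf} are all due to Aceto, Cassar, Francalanza and
Ing\'olfsd\'ottir~\cite{ACFI21a,ACFI23a}; see also Cassar's
thesis~\cite{Cas20}. They build on the same authors' unidirectional
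theory~\cite{ACFI18,ACFI23b}. The closest proof to the one given here is that
of~\cite[Section~5.1]{ACFI23a}, and we know of no later simplification of it.
We keep two of its ideas: the relation used in Proposition~\ref{prop:transp},
and the reduction of eventual transparency to transparency by tracking
residuals. The new step is Lemma~\ref{lem:rules}. Because it is exact and does
not assume that the system satisfies the formula, it gives the tracking
invariant and both directions of the bisimulation at once. The same invariant
then gives soundness, for which~\cite{ACFI23a} uses a separate coinductive
argument about monitors. That proof also imports a coinductive characterisation
of satisfaction, and the closure of satisfaction under silent
moves~\cite{AI99}. Here Lemma~\ref{lem:safe} replaces the former, and the
latter takes one line in Proposition~\ref{prop:transp}.

Residuals are derivatives in the sense of Brzozowski~\cite{Brz64}. It is well
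known that violations of \sHML\ have finite witnesses. This fact underlies the
testing and monitorability results of~\cite{AI99,FAI17} and the violating-trace
semantics of~\cite{ACFI18,ACFI23b}. Lemma~\ref{lem:safe} is a version of it,
proved directly for formulas with data.

Van Hulst, Reniers and Fokkink~\cite{HRF14} synthesise controlled systems by
pairing states with formulas and then removing transitions, and Aceto et
al.~\cite{ACFI21b} compare this kind of synthesis with unidirectional
suppression. Rule \rn{Pass} is a product construction of the same kind.
Lemma~\ref{lem:rules} shows that adding \rn{Hide} recovers the bidirectionally
monitored system transition by transition.

Finally, Theorem~\ref{thm:enf} is a statement about normal-form formulas, as it
is in~\cite{ACFI23a}. Aceto et al.~\cite{AAA25} report that, in the presence of
data, the normal form of~\cite{ACFI18} is less expressive than was first
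believed. No normalisation result is used in this paper.

\end{document}
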